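\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\two}{\mathrm{II}_1}

\begin{document}

\title{Elementary equivalence for factors with property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a $\two$ factor with property (T) is not determined by its ultrapowers, even up to stable isomorphism and among factors with property (T). There are continuum many ICC Kazhdan groups whose von Neumann algebras are all elementarily equivalent, although none of these algebras embeds in an amplification of another. There is also a one-parameter family of property (T) factors in which almost all members, together with all their amplifications, have the same theory.
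\end{abstract}

\maketitle

\section{Introduction}

Two $\two$ factors $M$ and $N$ are \emph{elementarily equivalent}, written $M\equiv N$, if every sentence of continuous first-order logic takes the same value in both. By the Keisler--Shelah theorem, this happens exactly when $M$ and $N$ have isomorphic ultrapowers (see \cite{FHS2,FHS3}). They are \emph{stably isomorphic} if $M$ is isomorphic to an amplification $N^t$ for some $t>0$.

Must two elementarily equivalent factors with property (T) be stably isomorphic? This note gives a negative answer, already for group factors:

\begin{theorem}\label{thm:groups}
There is a family $(\Gamma_x)_{x\in C}$ of continuum many sofic ICC groups with property (T) such that, for all distinct $x,y\in C$:
\begin{enumerate}
\item $L(\Gamma_x)\equiv L(\Gamma_y)$;
\item $L(\Gamma_x)$ does not embed in any amplification of $L(\Gamma_y)$.
\end{enumerate}
\end{theorem}

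In particular, these factors are pairwise not stably isomorphic, even after passing to subfactors of finite index, and none of them is a prime model of its theory.

The same phenomenon occurs in a more classical family. For an irrational $\theta\in(0,1)$, let $\Z^3\rtimes\SL_3(\Z)$ act on $\T^3=\R^3/\Z^3$ by $(n,g).\xi=g\xi+\theta n$, and put
$$M_\theta=L^\infty(\T^3)\rtimes\big(\Z^3\rtimes\SL_3(\Z)\big).$$

\begin{theorem}\label{thm:rotation}
Each $M_\theta$ is a $\two$ factor with property (T), generated by a unitary representation of a Kazhdan group. Moreover:
\begin{enumerate}
\item There is a set $E\subseteq(0,1)$ of full Lebesgue measure such that the factors $M_\theta^t$, for $\theta\in E$ and $t>0$, are all elementarily equivalent.
\item There is a subset $C\subseteq E$ of cardinality continuum such that, for distinct $\theta,\theta'\in C$, the factor $M_\theta$ does not embed in any amplification of $M_{\theta'}$.
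\item For every $\theta$ and all but countably many $t>0$, the property (T) factor $M_\theta^t$ is not generated by a unitary representation of any discrete Kazhdan group.
\end{enumerate}
\end{theorem}

Farah, Hart and Sherman \cite{FHS3} proved that every theory of $\two$ factors has continuum many separable models. Their models are found inside an ultrapower, and there is no reason for them to have property (T). Two other lines of work make the question above natural. First, Peterson \cite{Pet} showed that deformation/rigidity arguments can be carried out in ultrapowers, and used property (T) to separate the theory of $L(\SL_3(\Z))$ from that of a free group factor. Second, Avni, Lubotzky and Meiri \cite{ALM} showed that non-uniform higher rank lattices such as $\SL_3(\Z)$ are determined by their first-order theory among finitely generated groups. We are not aware of an earlier answer to the question.

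Theorem \ref{thm:rotation} also concerns the first-order fundamental group $\{t>0: M^t\equiv M\}$ of Goldbring and Hart \cite{GH}. Ando and Goldbring \cite{AG} recently showed that this group is trivial for matrix ultraproducts. For $\theta\in E$ it is all of $\R_{>0}$, whereas the usual fundamental group of a property (T) factor is countable \cite{Con,Pop}. Property (T) factors with non-trivial fundamental group were constructed in \cite{Fund}. A dense fundamental group makes all amplifications of a factor elementarily equivalent, but the factors obtained in that way are stably isomorphic to each other.

Both theorems come from one mechanism, which we formulate as a criterion in Section \ref{sec:criterion}. The theory of a factor is a Borel invariant, so it is almost surely constant in an ergodic family. Property (T), on the other hand, allows only countably many members of the family to fit in a given separable factor. The first step is the von Neumann algebra analogue of an argument of Osin \cite{Osi} for finitely generated groups, and building ergodic families of groups from a shift goes back to Thomas and Velickovic \cite{TV}. The second step is the separability argument of Connes \cite{Con}, as developed by Popa \cite{Pop}, Ozawa \cite{Oza} and Nicoara--Popa--Sasyk \cite{NPS}. Part (3) of Theorem \ref{thm:rotation} needs only this second step and may be known to experts.

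The method does not single out an explicit pair of factors in Theorem \ref{thm:groups}, and it leaves open whether the groups can be taken finitely presented.

\section{Preliminaries}

All groups are countable and discrete. A von Neumann algebra is called separable if its predual is separable, and embeddings are unital and normal.

\subsection{Angles between subspaces}

Write $P_U$ for the orthogonal projection onto a closed subspace $U$ of a Hilbert space. The angle between two closed subspaces is given by
$$\cos\angle(U,V)=\Vert P_UP_V-P_{U\cap V}\Vert.$$
Angles were first used to prove property (T) by Dymara and Januszkiewicz \cite{DJ}. We need the following special case of a theorem of Kassabov, in which the matrix of cosines has least eigenvalue at least $1-2c$.

\begin{theorem}\cite[Theorem 5.1]{Kas}\label{thm:angle}
Let $U_1,U_2,U_3$ be closed subspaces with $\cos\angle(U_i,U_j)\le c<\frac12$ for $i\ne j$. Then every vector $\xi$ satisfies
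$$\Vert\xi-P_{U_1\cap U_2\cap U_3}\xi\Vert^2\le\frac1{1-2c}\sum_{i=1}^3\Vert\xi-P_{U_i}\xi\Vert^2.$$
\end{theorem}

For a unital ring $R$, let $\EL_3(R)$ be the group generated by the elementary matrices $e_{ij}(r)$, with $i\neq j$ and $r\in R$. Let $\mathcal R=\F_5\langle y_1,y_2,y_3,y_4\rangle$ be the free unital algebra on four generators. The next statement is due to Ershov and Jaikin-Zapirain \cite{EJ}. Over $\F_5$ the proof is short, so we include it.

\begin{proposition}\label{prop:EL}
The group $\EL_3(\mathcal R)$ has property (T).
\end{proposition}

\begin{proof}
Let $W$ be the span of $1,y_1,\dots,y_4$, and consider the finite groups
$$X_1=e_{12}(W),\qquad X_2=e_{23}(W),\qquad X_3=e_{31}(W).$$
The identity $[e_{ik}(r),e_{kj}(s)]=e_{ij}(rs)$ shows first that the group they generate contains $e_{ij}(W)$ for all $i\ne j$, and then that it is all of $\EL_3(\mathcal R)$.

Let $X,Y$ be two of these three groups. The commutators $[x,y]$, with $x\in X$ and $y\in Y$, are central in $\langle X,Y\rangle$, and this group is finite. Let $\pi$ be a unitary representation of it, and let $P_X,P_Y,P$ be the projections onto the vectors fixed by $X$, by $Y$ and by both. We claim that
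\begin{equation}\label{eq:cos}
\Vert P_XP_Y-P\Vert\le 1/\sqrt5 .
\end{equation}
We may assume that $\pi$ is irreducible. Then $\pi([x,y])$ is a scalar $\chi(x,y)$, and $\chi$ is a bicharacter. Put $Y_0=\{y\in Y:\chi(\cdot,y)=1\}$. If $Y_0=Y$, then $P_X$ and $P_Y$ commute and $P_XP_Y=P$. Otherwise $\pi$ is non-trivial, so $P=0$. For $y\notin Y_0$, the operator $\pi(y)$ sends $X$-fixed vectors to vectors on which $X$ acts by a non-trivial character, so $P_X\pi(y)P_X=0$. Averaging over $y\in Y$ gives
$$\Vert P_XP_Y\Vert^2=\Vert P_XP_YP_X\Vert\le |Y_0|/|Y|\le 1/5,$$
which proves \eqref{eq:cos}.

Now let $\pi$ be a unitary representation of $\EL_3(\mathcal R)$ without non-zero invariant vectors, and let $U_i$ be the space fixed by $X_i$. Then $U_1\cap U_2\cap U_3=0$, and $\Vert\xi-P_{U_i}\xi\Vert\le\max_{g\in X_i}\Vert\pi(g)\xi-\xi\Vert$. By \eqref{eq:cos} and Theorem \ref{thm:angle}, every unit vector is moved at least $\big((1-2/\sqrt5)/3\big)^{1/2}$ by some element of $X_1\cup X_2\cup X_3$.
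\end{proof}

\subsection{Characters and amplifications}

A \emph{character} of a group $K$ is a conjugation-invariant positive definite function $\tau$ with $\tau(1)=1$. Equivalently, it is a tracial state on $C^*(K)$. We write $M_\tau$ for the tracial von Neumann algebra generated by its GNS representation. If $\tau$ is the indicator function of a normal subgroup $K_0$, then $M_\tau=L(K/K_0)$.

Let $N$ be a $\two$ factor, and let $\mathcal N=N\,\overline{\otimes}\,B(\ell^2)$, with the trace $\Tr$ normalized by $\Tr(1\otimes e_{11})=1$. The \emph{amplification} $N^t$ is $p\mathcal Np$, where $p$ is any projection with $\Tr(p)=t$. A \emph{finite representation of $K$ over $N$} is a homomorphism $\pi:K\to\mathcal U(p\mathcal Np)$, where $p=\pi(1)$ is a projection with $0<\Tr(p)<\infty$. Its character is $g\mapsto \Tr(\pi(g))/\Tr(p)$. A factor $M_\tau$ embeds in an amplification of $N$ if and only if $\tau$ is the character of a finite representation over $N$.

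A $\two$ factor $M$ has \emph{property (T)} \cite{CJ} if there are a finite set $F\subseteq M$ and $\varepsilon>0$ with the following property: every Hilbert $M$-bimodule containing a unit vector $\xi$ with $\Vert a\xi-\xi a\Vert<\varepsilon$ for all $a\in F$ contains a non-zero central vector. If $M$ is generated by a unitary representation $\pi$ of a Kazhdan group, then $M$ has property (T), as one sees by letting the group act on a bimodule by $\xi\mapsto\pi(g)\xi\pi(g)^*$. Property (T) passes to amplifications \cite[Section 4.1]{Pop}.

\subsection{Theories of tracial von Neumann algebras}

A \emph{formula} is built from expressions $\operatorname{Re}\tau(f(z_1,\dots,z_k))$, where $f$ is a $*$-polynomial, by applying continuous real functions and taking suprema and infima over the operator norm unit ball. A \emph{sentence} is a formula without free variables, and $\varphi^M$ denotes its value in $M$. We use three standard facts from \cite{FHS2}:
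\begin{enumerate}
\item Formulas are $\Vert\cdot\Vert_2$-continuous on unit balls.
\item There is a countable set $\Phi$ of sentences such that $M\equiv N$ whenever $\varphi^M=\varphi^N$ for all $\varphi\in\Phi$.
\item (\L o\'s's theorem) The value of a sentence in an ultraproduct is the ultralimit of its values in the terms.
\end{enumerate}

\begin{definition}
Let $X$ be a standard Borel space and $A$ a separable unital C$^*$-algebra. Suppose that $\tau_x$ is a tracial state on $A$ for each $x\in X$, and that $x\mapsto\tau_x(a)$ is Borel for each $a\in A$. Let $\pi_x$ be the GNS representation of $\tau_x$. The tracial von Neumann algebras $M_x=\pi_x(A)''$ are then said to form a \emph{Borel family}.
\end{definition}

\begin{lemma}\label{lem:borel}
For a Borel family $(M_x)$ and a sentence $\varphi$, the function $x\mapsto\varphi^{M_x}$ is Borel.
\end{lemma}

\begin{proof}
Let $D$ be a countable norm-dense subset of the unit ball of $A$. By Kaplansky's density theorem, $\pi_x(D)$ is $\Vert\cdot\Vert_2$-dense in the unit ball of $M_x$, for every $x$. We show by induction on a formula $\psi$ that
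$$x\mapsto\psi^{M_x}(\pi_x(a_1),\dots,\pi_x(a_k))$$
is Borel for all $a_1,\dots,a_k\in D$. For the basic expressions this is the definition of a Borel family, and continuous functions preserve measurability. Since formulas are continuous, a supremum or infimum over the unit ball of $M_x$ can be taken over $\pi_x(D)$. It is therefore a countable supremum or infimum of Borel functions.
\end{proof}

The following observation is well known (compare \cite{GH}).

\begin{lemma}\label{lem:cont}
For a $\two$ factor $N$ and a sentence $\varphi$, the function $t\mapsto\varphi^{N^t}$ is continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $t_n\to t$. Choose an integer $k$ larger than $t$ and all the $t_n$, and put $Q=\Mat_k(N)$. Choose projections $p,p_n\in Q$ with $\Tr(p)=t$ and $\Tr(p_n)=t_n$, such that each $p_n$ is comparable with $p$. Then $\Vert p_n-p\Vert_2\to0$. For any free ultrafilter $\omega$ on $\mathbb N$ it follows that
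$$\prod\nolimits_\omega p_nQp_n=pQ^\omega p=(pQp)^\omega .$$
By \L o\'s's theorem, $\lim_\omega\varphi^{N^{t_n}}=\varphi^{N^t}$. Since $\omega$ was arbitrary, the lemma follows.
\end{proof}

\section{A criterion for families of characters of a Kazhdan group}\label{sec:criterion}

We begin with the step that produces elementary equivalence. An action on a $\sigma$-finite measure space is \emph{ergodic} if every invariant Borel set is null or conull.

\begin{lemma}\label{lem:zeroone}
Let $(M_x)_{x\in X}$ be a Borel family and $\mu$ a $\sigma$-finite measure on $X$. Suppose that a group $\Lambda$ acts ergodically on $(X,\mu)$ by Borel maps, and that $M_{\lambda x}\cong M_x$ as tracial algebras for all $\lambda$ and $x$. Then there is a conull Borel set $X_0$ such that $M_x\equiv M_y$ for all $x,y\in X_0$.
\end{lemma}

\begin{proof}
For each $\varphi\in\Phi$, the function $x\mapsto\varphi^{M_x}$ is $\Lambda$-invariant, and it is Borel by Lemma \ref{lem:borel}. So it is constant on a conull Borel set. Intersect these countably many sets.
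\end{proof}

We turn to the step that keeps the factors apart. Let $K$ be a Kazhdan group. Fix a finite set $S\subseteq K$ containing $1$ and a number $0<\varepsilon\le1$ such that a unitary representation of $K$ has a non-zero invariant vector as soon as some vector $\xi$ satisfies $\max_{s\in S}\Vert s\xi-\xi\Vert<\varepsilon\Vert\xi\Vert$.

\begin{lemma}\label{lem:intertwine}
Let $\pi,\pi'$ be finite representations of $K$ over a $\two$ factor $N$, and put $p=\pi(1)$ and $p'=\pi'(1)$. Suppose that
$$\delta:=\max_{s\in S}\Vert\pi(s)-\pi'(s)\Vert_2<\tfrac{\varepsilon}{3}\Vert p'\Vert_2,$$
where the norm is that of $L^2(\mathcal N,\Tr)$. Then there is a non-zero partial isometry $w\in p\mathcal Np'$ with $\pi(g)w=w\pi'(g)$ for all $g\in K$.
\end{lemma}

\begin{proof}
Let $K$ act on $pL^2(\mathcal N)p'$ by $g.\eta=\pi(g)\eta\pi'(g)^*$, and take $\xi=pp'$. Since $1\in S$, we have $\Vert p'-\xi\Vert_2=\Vert(p'-p)p'\Vert_2\le\delta$. Hence $\Vert\xi\Vert_2>\frac23\Vert p'\Vert_2$. For $s\in S$,
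$$\Vert s.\xi-\xi\Vert_2\le\Vert(\pi(s)-\pi'(s))\pi'(s)^*\Vert_2+\Vert p'-\xi\Vert_2\le2\delta<\varepsilon\Vert\xi\Vert_2 .$$
So there is an invariant vector $\eta\ne0$. Write $\eta=w|\eta|$. By uniqueness of the polar decomposition, $\pi(g)w\pi'(g)^*=w$ for all $g$.
\end{proof}

\begin{proposition}\label{prop:countable}
Let $K$ be a Kazhdan group and $N$ a separable $\two$ factor.
\begin{enumerate}
\item There are only countably many characters $\tau$ of $K$ such that $M_\tau$ is a factor that embeds in an amplification of $N$.
\item There are only countably many $t>0$ such that $N^t$ is generated by a unitary representation of $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal P$ be any set of finite representations of $K$ over $N$. Map it to the separable space $L^2(\mathcal N)^S$ by $\pi\mapsto(\pi(s))_{s\in S}$. The balls of radius $\frac\varepsilon3\Vert\pi'(1)\Vert_2$ around the points $\pi'\in\mathcal P$ form an open cover of the image, and this cover has a countable subcover. So there is a countable set $\mathcal P_0\subseteq\mathcal P$ such that every $\pi\in\mathcal P$ is related to some $\pi'\in\mathcal P_0$ by a partial isometry $w$ as in Lemma \ref{lem:intertwine}. The projection $ww^*$ commutes with $\pi(K)$, the projection $w^*w$ commutes with $\pi'(K)$, and
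\begin{equation}\label{eq:trace}
\Tr(\pi(g)ww^*)=\Tr(\pi'(g)w^*w)\qquad\text{for all }g\in K.
\end{equation}

For (1), let $\mathcal P$ consist of the $\pi$ that generate a subfactor of $\pi(1)\mathcal N\pi(1)$. The functional $a\mapsto\Tr(aww^*)/\Tr(ww^*)$ is a normal tracial state on this subfactor, so it is its unique trace. The same holds for $\pi'$ and $w^*w$. By \eqref{eq:trace}, $\pi$ and $\pi'$ have the same character.

For (2), let $\mathcal P$ consist of the $\pi$ that generate all of $\pi(1)\mathcal N\pi(1)$. This corner is a factor, so $ww^*=\pi(1)$, and likewise $w^*w=\pi'(1)$. Thus $\Tr(\pi(1))=\Tr(\pi'(1))$.
\end{proof}

\begin{corollary}\label{cor:generated}
Let $N$ be a separable $\two$ factor. For all but countably many $t>0$, the factor $N^t$ is not generated by a unitary representation of any Kazhdan group.
\end{corollary}

\begin{proof}
Every Kazhdan group is a quotient of a finitely presented Kazhdan group, by Shalom's theorem \cite[Theorem 6.7]{Sha}. There are countably many finitely presented groups, and Proposition \ref{prop:countable}(2) applies to each of those with property (T).
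\end{proof}

To pass from countability to a large family with no embeddings at all, we use a theorem of Mycielski \cite{Myc}. It says that if $\mu$ is a non-atomic probability measure on a standard Borel space $X$ and $Z\subseteq X^2$ is $\mu^2$-null, then there is a set $C\subseteq X$ of cardinality continuum such that $(x,y)\notin Z$ for all distinct $x,y\in C$.

\begin{lemma}\label{lem:antichain}
Let $K$ be a Kazhdan group and $(X,\mu)$ a non-atomic standard probability space. Let $x\mapsto\tau_x$ be an injective Borel map into the characters of $K$ such that each $M_x=M_{\tau_x}$ is a $\two$ factor. Then every conull set $X_0\subseteq X$ contains a set $C$ of cardinality continuum such that, for distinct $x,y\in C$, the factor $M_x$ does not embed in any amplification of $M_y$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of pairs $(x,y)$ such that $M_x$ embeds in an amplification of $M_y$. We first check that $Z$ is analytic. A pair $(x,y)$ lies in $Z$ if and only if, for some $k$, there are contractions $w_g\in\Mat_k(M_y)$, indexed by $g\in K$, with
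\begin{equation}\label{eq:embed}
w_gw_h=w_{gh},\quad w_g^*=w_{g^{-1}},\quad \Tr(w_1)>0,\quad \Tr(w_g)=\tau_x(g)\Tr(w_1)
\end{equation}
for all $g,h\in K$. Let $D_k$ be a countable norm-dense subset of the unit ball of $\Mat_k(C^*(K))$. By Kaplansky's density theorem, each $w_g$ is the $\Vert\cdot\Vert_2$-limit of the images of a sequence $(a_{g,n})_n$ in $D_k$. Consider the condition that these sequences are Cauchy for the $2$-norm defined by $\tau_y$ and that their limits satisfy \eqref{eq:embed}. It defines a Borel subset of $X^2\times D_k^{K\times\mathbb N}$, and $Z$ is the union over $k$ of the projections of these sets to $X^2$.

Analytic sets are measurable \cite[Theorem 21.10]{Kec}. By Proposition \ref{prop:countable}(1) and the injectivity of $x\mapsto\tau_x$, the set $\{x:(x,y)\in Z\}$ is countable for every $y$. By Fubini's theorem, $Z$ is null. Now apply Mycielski's theorem to $Z\cup((X\setminus X_0)\times X)$.
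\end{proof}

Combining the two steps gives the criterion.

\begin{theorem}\label{thm:criterion}
Let $K$, $(X,\mu)$ and $x\mapsto\tau_x$ be as in Lemma \ref{lem:antichain}. Suppose that a group $\Lambda$ acts ergodically on $(X,\mu)$ by Borel maps, with $M_{\lambda x}\cong M_x$ for all $\lambda$ and $x$. Then every conull subset of $X$ contains a set $C$ of cardinality continuum such that the property (T) factors $M_x$, $x\in C$, are all elementarily equivalent, and none of them embeds in an amplification of another.
\end{theorem}

\begin{proof}
The $M_x$ form a Borel family, with $A=C^*(K)$. Intersect the given conull set with the set provided by Lemma \ref{lem:zeroone}, and apply Lemma \ref{lem:antichain} to the intersection.
\end{proof}

\section{Elementary equivalence for group factors}

Let $X=\{0,1\}^{\Z}$, with the uniform Bernoulli measure $\mu$ and the shift $(\sigma x)(k)=x(k+1)$. Let $V$ be the $\F_5$-vector space with basis $(v_k)_{k\in\Z}$. For $x\in X$, define operators on $V$ by
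$$uv_k=v_{k+1},\qquad m_xv_k=x(k)v_k,\qquad qv_0=v_0,\qquad qv_k=0\ \ (k\ne0).$$
Let $\rho_x:\mathcal R\to\operatorname{End}(V)$ be the homomorphism sending $y_1,y_2,y_3,y_4$ to $u,u^{-1},q,m_x$ respectively. Through $\rho_x$, the Kazhdan group $K=\EL_3(\mathcal R)$ acts on $V^3$. We define
$$\Gamma_x=\text{the image of }K\text{ in }\operatorname{GL}(V^3)/\F_5^\times,$$
and we let $\tau_x$ be the indicator function of the kernel of $K\to\Gamma_x$. Thus $\Gamma_x$ has property (T), and $M_{\tau_x}=L(\Gamma_x)$.

\begin{lemma}\label{lem:family}
The map $x\mapsto\tau_x$ is Borel and injective, and $\Gamma_{\sigma x}=\Gamma_x$ for every $x$.
\end{lemma}

\begin{proof}
Let $r\in\mathcal R$. For each $k$, the vector $\rho_x(r)v_k$ depends on finitely many coordinates of $x$, so $\{x:\rho_x(r)=0\}$ is closed. We have $\tau_x(g)=1$ if and only if, for some $\lambda\in\F_5^\times$, the homomorphism $\rho_x$ kills all nine entries of $g-\lambda I$. Hence $x\mapsto\tau_x(g)$ is Borel.

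For each $n\in\Z$ there is a monomial $r_n\in\mathcal R$, independent of $x$, with
$$\rho_x(r_n)=qu^{-n}m_xu^n=x(n)q.$$
Therefore $\tau_x(e_{12}(r_n))=1-x(n)$, and $\tau_x$ determines $x$.

Finally, $m_{\sigma x}=u^{-1}m_xu$, so $\rho_{\sigma x}$ and $\rho_x$ have the same image. The group $\Gamma_x$ depends only on this image.
\end{proof}

\begin{lemma}\label{lem:icc}
Every $\Gamma_x$ is an infinite ICC group.
\end{lemma}

\begin{proof}
Index the standard basis of $V^3$ by $\{1,2,3\}\times\Z$, and let $E_{\alpha\beta}$ be the corresponding matrix units. The image of $\rho_x$ contains every matrix unit $u^kqu^{-l}$ of $V$. So the image of $K$ in $\operatorname{GL}(V^3)$ contains $1+E_{\alpha\beta}$ whenever $\alpha$ and $\beta$ have different first coordinates. Taking commutators, it contains $1+E_{\alpha\beta}$ for all $\alpha\neq\beta$.

These transvections generate an increasing union $\Sigma$ of groups $\SL_n(\F_5)$, $n\to\infty$. In particular $\Gamma_x$ is infinite. The groups $\SL_n(\F_5)$ are quasisimple, with simple quotients of unbounded order. So $\Sigma$ has no non-trivial finite quotient, and hence no proper subgroup of finite index.

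Suppose that $g\in\operatorname{GL}(V^3)$ represents an element of $\Gamma_x$ with finite conjugacy class. The elements of $\Sigma$ that commute with $g$ modulo scalars form a subgroup of finite index, which must be $\Sigma$. For a transvection $s$, an identity $gsg^{-1}=\lambda s$ forces $\lambda=1$, by comparing eigenvalues. So $g$ commutes with every $E_{\alpha\beta}$ with $\alpha\ne\beta$, and therefore $g$ is scalar.
\end{proof}

\begin{lemma}\label{lem:sofic}
For almost every $x$, the group $\Gamma_x$ is locally embeddable into finite groups, and in particular it is sofic.
\end{lemma}

\begin{proof}
For almost every $x$, every finite word in $0$ and $1$ occurs in $x$ at positive positions. Fix such an $x$. Let $V_n$ have basis $v_{-n},\dots,v_n$, with indices read modulo $2n+1$. Define $\rho_{x,n}:\mathcal R\to\operatorname{End}(V_n)$ by the same formulas as $\rho_x$, using $x(-n),\dots,x(n)$.

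Let $r\in\mathcal R$ have degree at most $d$, and let $n\ge 2d$. In either representation, $r$ sends $v_k$ to a combination of $v_{k-d},\dots,v_{k+d}$. The coefficients depend only on the \emph{pattern at $k$}, by which we mean the values of $x$ on this window, together with the position of the site $0$ if it lies in the window.

The patterns containing the site $0$ are the same for $V$ and for $V_n$. Once $n$ is large, the patterns not containing it are, in both cases, all words of length $2d+1$. Hence $\rho_x(r)=0$ if and only if $\rho_{x,n}(r)=0$, for all large $n$.

Apply this to the entries of $g-\lambda I$, for $g\in K$ and $\lambda\in\F_5^\times$. We find that $g$ is trivial in $\Gamma_x$ if and only if it is trivial in the finite group $\operatorname{GL}(V_n^3)/\F_5^\times$, for all large $n$. So $\Gamma_x$ is a limit of finite groups in the space of marked groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
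The group $K$ has property (T) by Proposition \ref{prop:EL}, and each $L(\Gamma_x)$ is a $\two$ factor by Lemma \ref{lem:icc}. The shift is ergodic. Together with Lemma \ref{lem:family}, this verifies the hypotheses of Theorem \ref{thm:criterion} with $\Lambda=\langle\sigma\rangle$. Apply that theorem to the conull set of Lemma \ref{lem:sofic}.
\end{proof}

\section{Elementary equivalence for amplifications}

Put $G=\SL_3(\Z)$. For irrational $\theta$, the action of $\Z^3\rtimes G$ on $\T^3$ that defines $M_\theta$ is essentially free. It is ergodic because it contains a dense group of translations. So $M_\theta$ is a $\two$ factor.

Let $H$ be the Heisenberg group generated by two copies $\{a_m\}$ and $\{b_n\}$ of $\Z^3$ and a central element $z$, subject to $a_mb_n=z^{\langle m,n\rangle}b_na_m$. Let $G$ act on $H$ by $g.a_m=a_{(g^{T})^{-1}m}$, $g.b_n=b_{gn}$ and $g.z=z$. Put $K'=H\rtimes G$.

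\begin{lemma}\label{lem:heis}
The group $K'$ has property (T), and $M_\theta=M_{\tau_\theta}$ for a character $\tau_\theta$ of $K'$. The map $\theta\mapsto\tau_\theta$ is continuous and injective on the irrationals of $(0,1)$.
\end{lemma}

\begin{proof}
The subgroups $\{a_m\}\rtimes G$ and $\{b_n\}\rtimes G$ are isomorphic to $\Z^3\rtimes\SL_3(\Z)$, which has property (T) \cite[Corollary 1.4.16 and Theorem 1.7.1]{BHV}. Each power of $z$ is a commutator of some $a_m$ and some $b_n$. So every element $z^ka_mb_ng$ of $K'$ is a product of six elements of these two subgroups. It follows that every affine isometric action of $K'$ on a Hilbert space has bounded orbits, and so $K'$ has property (T) \cite[Theorem 2.12.4]{BHV}.

Send $a_m$ to the function $\xi\mapsto e^{2\pi i\langle m,\xi\rangle}$ in $L^\infty(\T^3)$. Send $b_n$ and $g$ to the canonical unitaries of the crossed product, and $z$ to the scalar $e^{2\pi i\theta}$. The relations of $K'$ hold, and the image generates $M_\theta$. The resulting character takes the value $e^{2\pi ik\theta}$ at $z^k$ and vanishes off $\langle z\rangle$.
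\end{proof}

The source of ergodicity is a hidden $\SL_2(\Z)$-symmetry, which is a form of Rieffel's Morita equivalence of rotation algebras \cite{Rie}. It preserves the factors only up to amplification, so we add the scale as a second parameter.

Let $\Omega\subseteq\R^2$ be the set of pairs $v=(a,b)$ that are linearly independent over $\mathbb Q$. It is conull and invariant under $\SL_2(\Z)$. For $v\in\Omega$, let the group $\Delta=(\Z^3\times\Z^3)\rtimes G$ act on $\R^3$ by
$$(m,n,g).\xi=g\xi+am+bn.$$
This action preserves Lebesgue measure. It is essentially free, since each non-trivial element acts as a non-trivial affine map. It is ergodic, since the translations are dense. Thus $\mathcal N_v=L^\infty(\R^3)\rtimes\Delta$ is a $\mathrm{II}_\infty$ factor whose trace extends the Lebesgue integral. With $p$ the indicator function of $[0,1)^3$, we define the $\two$ factor
$$N_v=p\mathcal N_vp .$$

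\begin{lemma}\label{lem:scale}
The factors $N_v$, $v\in\Omega$, form a Borel family, and:
\begin{enumerate}
\item $N_{\gamma v}\cong N_v$ for all $\gamma\in\SL_2(\Z)$;
\item $N_{(s,s\theta)}\cong M_\theta^{\,s^{-3}}$ for all $s>0$ and all irrational $\theta\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u_h$, $h\in\Delta$, be the canonical unitaries. The factor $N_v$ is generated by the contractions $p1_Bu_hp$, where $h\in\Delta$ and $B$ is a box with rational corners. They are indexed by a countable set that does not depend on $v$. Let $A$ be the universal unital C$^*$-algebra generated by contractions indexed by this set.

A word in these generators and their adjoints has the form $1_{F(v)}u_h$. Here $h$ depends only on the word, and $F(v)$ is a finite intersection of images of boxes under affine maps that depend continuously on $v$. The trace of the word is $0$ if $h\neq1$, and it is the measure of $F(v)$ if $h=1$. The set $\{(v,\xi):\xi\in F(v)\}$ is Borel, so this measure is a Borel function of $v$. Hence the family is Borel.

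The group of affine maps by which $\Delta$ acts depends only on the subgroup $a\Z+b\Z$ of $\R$. Replacing $v$ by $\gamma v$ does not change this subgroup, which proves (1).

The dilation $\xi\mapsto s\xi$ conjugates the action for $v$ to the action for $sv$, and it maps $[0,1/s)^3$ onto $[0,1)^3$. So $N_{sv}$ is isomorphic to a corner of $\mathcal N_v$ of trace $s^{-3}$, that is, $N_{sv}\cong N_v^{\,s^{-3}}$.

It remains to treat $v=(1,\theta)$. Two points of $[0,1)^3$ lie in the same $\Delta$-orbit exactly when their images in $\T^3$ lie in the same orbit of the action defining $M_\theta$. Both actions are essentially free, so $N_{(1,\theta)}$ and $M_\theta$ are the von Neumann algebra of the same equivalence relation \cite{FM}. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rotation}]
The first assertion follows from Lemma \ref{lem:heis}.

The linear action of $\SL_2(\Z)$ on $\R^2$ is ergodic for Lebesgue measure, by Moore's theorem \cite[Section 2.2]{Zim}. By Lemmas \ref{lem:scale}(1) and \ref{lem:zeroone}, there is a $\two$ factor $N$ such that $N_v\equiv N$ for almost every $v\in\Omega$.

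The map $(s,\theta)\mapsto(s,s\theta)$ is a diffeomorphism from $(0,\infty)\times(0,1)$ onto an open subset of $\R^2$. By Fubini's theorem and Lemma \ref{lem:scale}(2), there is a conull set $E$ of irrationals in $(0,1)$ such that, for each $\theta\in E$, we have $M_\theta^t\equiv N$ for almost every $t>0$. For fixed $\theta$, the set of such $t$ is closed by Lemma \ref{lem:cont}, so it is all of $(0,\infty)$. This proves (1).

Part (2) follows from Lemma \ref{lem:antichain}, applied to the characters $\tau_\theta$ of $K'$ and the conull set $E$. Part (3) is Corollary \ref{cor:generated} for the factor $M_\theta$.
\end{proof}

\end{document}
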